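\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ann}{\mathrm{Ann}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\numberwithin{equation}{subsection}

\title{\bf A short proof that the acceptance profile of planar invasion percolation is nondegenerate at $p_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Invasion percolation puts independent uniform weights on the edges of $\ZZ^2$ and grows a cluster by repeatedly absorbing the lightest adjacent edge. Its acceptance profile $a_n(p)$ measures what proportion of the edges of weight $p$ met in the first $n$ steps have been absorbed. Bock and Damron proved that $a_n(p_c)$ stays away from zero and one as $n\to\infty$. We give a much shorter proof. An exact formula expresses $a_n(p_c)$ through the last step, up to time $n$, at which a weight above $p_c$ is absorbed. Both bounds then follow from one construction in critical percolation, together with Markov's inequality and J\'arai's bound on the expected volume of the invasion.
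\end{abstract}

\section{Introduction}

\subsection{The model}

Invasion percolation \cite{CKLW,LB} is the following growth process. Give the edges $e$ of the square lattice independent weights $\omega(e)$, uniform on $[0,1]$. For a subgraph $H$, let $\Delta H$ be the set of edges that have an endpoint in $H$ but do not belong to $H$. Let $G_0$ consist of the origin. At step $j\ge1$, let $I_j$ be the lightest edge of $\Delta G_{j-1}$, and form $G_j$ by adding $I_j$ and its endpoints to $G_{j-1}$. The union $G=\bigcup_j G_j$ is the \emph{invasion percolation cluster}.

Wilkinson and Willemsen \cite{WW} introduced the acceptance profile to record which weights this process absorbs and which it passes over. Chayes, Chayes and Newman \cite{CCN} gave it a rigorous form $a_n(p)$, recalled in Section~\ref{sec:profile}. Their results show that on $\ZZ^2$ it converges to one for $p<p_c$ and to zero for $p>p_c$, where $p_c=1/2$ is the threshold of Bernoulli bond percolation. The behavior at the threshold was found by Bock and Damron \cite{BD}, and our purpose is to give a simpler proof of their theorem.

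\begin{theorem}[Bock--Damron]\label{thm:main}
For invasion percolation on $\ZZ^2$,
\[
0<\liminf_{n\to\infty}a_n(p_c)\le\limsup_{n\to\infty}a_n(p_c)<1 .
\]
\end{theorem}

The proof in \cite{BD} locates in space the edges with weight in $(p_c,p_c+\epsilon]$. For the lower bound, it shows that the invasion has finished with a suitable box by time $n$, and it reworks the multiscale moment estimates of J\'arai \cite{Jarai} for these edges. For the upper bound, it builds a near-critical configuration around a pivotal edge, using the four-arm scaling relation and arm separation. It then decouples this configuration with an auxiliary invasion and a decomposition over circuits.

None of these steps is needed below, because we count edges by the \emph{time} at which they are met. This reduces both bounds to estimates on a single random time. The results we quote are all quoted in \cite{BD} as well. Only one of them, J\'arai's upper bound on the expected number of invaded edges in a box, depends on near-critical theory.

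We keep two ideas from \cite{BD}. One is to convert distances into times by applying Markov's inequality to J\'arai's bound. The other is that the upper bound should come from the invasion being partway through a large critical cluster at time $n$. The second moment estimate that produces this cluster goes back to Kesten \cite{Kesten}. Following the invasion one cluster at a time is also an old idea: see the percolation cluster method of \cite{CCN} and the avalanches of the physics literature \cite{PMB}. Arguments that resample a weight above a threshold, related to our proof of \eqref{eq:exact}, appear in \cite[Sec.~2.3]{BD} and, in high dimensions, in \cite[Secs.~3--4]{BGP}.

\subsection{Acceptance profile}\label{sec:profile}

An edge is \emph{checked} by time $j$ if it has an endpoint in $G_j$. Let $\tau(e)\in\{0,1,\dots,\infty\}$ be the first time at which $e$ is checked, and put
\[
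L_j=\#\{e:\tau(e)\le j\},\qquad L_{-1}=0 .
\]
The edges $I_1,\dots,I_{j+1}$ are checked by time $j$, and each step checks at most three new edges. Hence $j+1\le L_j\le 3j+4$ for $j\ge0$. The acceptance profile of \cite{CCN} is
\begin{equation}\label{eq:def}
a_n(p)=\lim_{\epsilon\downarrow0}
\frac{\EE\,\#\{e: e\in G_n,\ \omega(e)\in(p,p+\epsilon]\}}
     {\EE\,\#\{e:\tau(e)\le n,\ \omega(e)\in(p,p+\epsilon]\}} .
\end{equation}
The invasion does not consult $\omega(e)$ until $e$ has been checked, so $\tau(e)$ is a function of the other weights. The denominator in \eqref{eq:def} is therefore $\epsilon\,\EE L_n$.

Call an edge \emph{open} if its weight is at most $p_c=1/2$, and \emph{closed} otherwise. The open edges form critical Bernoulli percolation. We call step $j$ open or closed according to the state of $I_j$. Thus step $j$ is closed exactly when $\Delta G_{j-1}$ contains no open edge. The random time mentioned above is the last closed step,
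\[
T_n=\max\{j\le n:\text{step $j$ is closed}\},
\]
with $T_n=0$ if the first $n$ steps are all open.

Its relevance is easy to describe. A checked edge of weight barely above $p_c$ waits until the supply of open edges runs out, and is then taken at once. So the edges of this kind accepted by time $n$ are those checked before time $T_n$. The theorem will follow once we know that $\EE T_n/n$ stays away from zero and one.

\subsection{Notation and outline of the paper}

Radii $r,R$ are positive integers. We write $B(r)=[-r,r]^2$ and $\Ann(r,R)=B(R)\setminus B(r)$, and $\partial B(r)$ is the set of vertices $v$ with $\|v\|_\infty=r$. The notation $U\leftrightarrow V$ means that an open path joins $U$ to $V$. Set
\[
\pi(R)=\PP(0\leftrightarrow\partial B(R)),\qquad
\pi(r,R)=\PP(B(r)\leftrightarrow\partial B(R)),\qquad
s(R)=R^2\pi(R),
\]
with the conventions $\pi(0)=1$, and $\pi(r,R)=1$ for $r>R$. An edge of the dual lattice is closed if the edge it crosses is closed. Let $S_r$ be the number of edges of $G$ contained in $B(r)$. The letters $c,C$ denote positive absolute constants that may change from line to line, while $c_0,c_1,c_2$ are fixed.

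Section~\ref{sec:prelim} lists the quoted results and proves two lemmas. The first bounds $a_n(p_c)$ in terms of $\EE T_n$, and the second produces a long run of open steps. We deduce the lower bound in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Preliminaries}\label{sec:prelim}

Besides the FKG inequality \cite[Ch.~2]{Grimmett}, we use the following four facts.

\begin{enumerate}
\item (Russo--Seymour--Welsh \cite[Sec.~11.7]{Grimmett}) There is $c_0>0$ such that, for every $r$, the annulus $\Ann(r,2r)$ contains an open circuit around the origin with probability at least $c_0$. The same holds for closed dual circuits.

\item (Quasimultiplicativity; see \cite[Sec.~4]{Nolin}) For $r\le R$,
\begin{equation}\label{eq:quasi}
\pi(r)\,\pi(r,R)\le C\pi(R).
\end{equation}

\item (van den Berg--Kesten \cite[Cor.~3.15]{BK}, in block form) For $r\le R$,
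\begin{equation}\label{eq:BK}
\pi(r,R)\ge c\sqrt{r/R}.
\end{equation}
We recall the reason. With probability at least $1/2$, an open path crosses $B(R)$ from left to right. It meets one of $O(R/r)$ translates of $B(r)$ centered on the vertical axis, and joins that translate to the two sides by edge-disjoint paths. The BK inequality gives $1/2\le C(R/r)\pi(r,R)^2$.

\item (J\'arai \cite[Thm.~1]{Jarai}) For every $r$,
\begin{equation}\label{eq:Jarai}
\EE S_r\le Cs(r).
\end{equation}
\end{enumerate}

By \eqref{eq:quasi} and \eqref{eq:BK}, for $r\le R$ we have
\begin{equation}\label{eq:ratio}
\pi(r)\le C\sqrt{R/r}\;\pi(R),\qquad\text{that is,}\qquad s(r)\le C(r/R)^{3/2}s(R).
\end{equation}
In particular $s(R)\ge cR^{3/2}$. Since $\pi$ is nonincreasing, we also have $s(R+1)\le4s(R)$ and $s(kR)\le k^2s(R)$ for integers $k\ge1$. The bound \eqref{eq:Jarai} controls times because $G_j$ has exactly $j$ edges:
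\begin{equation}\label{eq:time}
G_j\subset B(r)\quad\Longrightarrow\quad j\le S_r .
\end{equation}

The first lemma uses none of the four facts.

\begin{lemma}\label{lem:last}
For $n\ge4$,
\[
\frac{\EE T_n}{4n}-\frac{4}{\sqrt n}\;\le\; a_n(p_c)\;\le\;1-\frac{\EE(n-T_n)}{4n}+\frac{4}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Let $M$ be the number of closed edges $e$ with $\tau(e)<T_n$. We first prove the exact formula
\begin{equation}\label{eq:exact}
a_n(p_c)=\frac{2\,\EE M}{\EE L_n}.
\end{equation}
The first $n$ steps involve only edges in $B(n)$. Fix such an edge $e$, let $\omega^u$ be the configuration $\omega$ with $\omega(e)$ replaced by $u$, and put $f_e(u)=\PP(e\in G_n(\omega^u))$.

Suppose that $e$ is closed in $\omega$, and that $u>p_c$ is smaller than the $\omega$-weight of every closed edge in $B(n)$. Run the invasions in $\omega$ and $\omega^u$ for $n$ steps. They agree until $e$ is checked. After that they agree as long as an open edge is available, since both take the lightest open edge. When for the first time none is available, the invasion in $\omega$ makes a closed step and the invasion in $\omega^u$ takes $e$. Hence $e\in G_n(\omega^u)$ if and only if the invasion in $\omega$ makes a closed step in $(\tau(e),n]$, that is, if and only if $\tau(e)<T_n$.

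For each $\omega$, the condition on $u$ holds whenever $u-p_c>0$ is small enough. Also, $\omega^u$ is independent of $\omega(e)$. Bounded convergence therefore gives, as $u\downarrow p_c$,
\[
f_e(u)=\PP\big(e\in G_n(\omega^u)\mid e\text{ closed}\big)\longrightarrow
2\,\PP\big(e\text{ closed},\ \tau(e)<T_n\big).
\]
At $p=p_c$, the numerator in \eqref{eq:def} is $\sum_{e\subset B(n)}\int_{p_c}^{p_c+\epsilon}f_e(u)\,du$. Dividing by $\epsilon\,\EE L_n$ and letting $\epsilon\downarrow0$ proves \eqref{eq:exact}.

Next, list the edges in the order in which they are checked, breaking ties by a fixed rule. Each edge of the list is determined by the weights of the earlier ones, so the listed weights are independent and uniform. The number of closed edges minus the number of open edges among the first $k$ is thus a simple random walk $W_k$, and
\[
2M-L_{T_n-1}=W_{L_{T_n-1}}.
\]
We have $n\le L_n\le4n$ for $n\ge4$, and $\EE\max_{k\le4n}|W_k|\le4\sqrt n$ by Doob's $L^2$ inequality. So \eqref{eq:exact} implies
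\begin{equation}\label{eq:approx}
\left|a_n(p_c)-\frac{\EE L_{T_n-1}}{\EE L_n}\right|\le\frac4{\sqrt n}.
\end{equation}

It remains to note that
\[
L_{T_n-1}\ge T_n\qquad\text{and}\qquad L_n-L_{T_n-1}\ge n-T_n .
\]
The first inequality was observed in Section~\ref{sec:profile}, and the second is clear when $T_n=0$. When $T_n\ge1$, all edges of $\Delta G_{T_n-1}$ are closed. The $n-T_n$ edges invaded at steps $T_n+1,\dots,n$ are open, so they are checked by time $n$ but not by time $T_n-1$. Inserting the two inequalities and $L_n\le4n$ into \eqref{eq:approx} proves the lemma.
\end{proof}

The second lemma finds a run of open steps that begins inside $B(2r)$ and has length of order at least $s(R)$.

\begin{lemma}\label{lem:run}
There are $c_1,c_2>0$ such that for all $r\le R$ there is an event $A(r,R)$, determined by the edges in $B(2R)$, with the following properties.
\begin{enumerate}
\item[(i)] $\PP(A(r,R))\ge c_2\sqrt{r/R}$.
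\item[(ii)] On $A(r,R)$ there is a time $t$ such that $G_t\subset B(2r)$ and every step in $(t,\,t+c_1s(R)]$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the number of vertices $v\in B(R)$ with $v\leftrightarrow\partial B(2R)$. By \eqref{eq:ratio}, we can choose $c_1$ so that
\[
\EE X\ge R^2\pi(3R)\ge2c_1s(R).
\]
To bound the second moment, take distinct $v,w\in B(R)$, and put $k=\|v-w\|_\infty\le2R$ and $m=\lfloor k/3\rfloor$. If both vertices are counted in $X$, open paths join them to the boundaries of the disjoint boxes $v+B(m)$ and $w+B(m)$. These boxes lie in $v+B(2k)$, and when $2k\le R$ there is also an open path from $v+B(2k)$ to $v+\partial B(R)$. The three events depend on disjoint sets of edges. So the probability that both vertices are counted is at most
\[
\pi(m)^2\pi(2k,R)\le C\pi(2k)^2\pi(2k,R)\le C\pi(2k)\pi(R)\le C\sqrt{R/k}\;\pi(R)^2 .
\]
Here we used \eqref{eq:ratio} and \eqref{eq:quasi}; for $2k>R$ the last two steps need only the monotonicity of $\pi$. Given $v$ and $k$, there are at most $8k$ choices of $w$, and therefore
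\[
\EE X^2\le\EE X+CR^2\pi(R)^2\sum_{k=1}^{2R}\sqrt{kR}\le\EE X+Cs(R)^2\le C(\EE X)^2 .
\]
By the Paley--Zygmund inequality, $\PP(X\ge c_1s(R))\ge c$.

Define $A(r,R)$ by the following conditions:
\begin{enumerate}
\item[(a)] $X\ge c_1s(R)$;
\item[(b)] each of $\Ann(r,2r)$ and $\Ann(R,2R)$ contains an open circuit around the origin;
\item[(c)] $B(r)\leftrightarrow\partial B(2R)$.
\end{enumerate}
They depend only on edges in $B(2R)$ and are preserved by opening edges. The FKG inequality and \eqref{eq:BK} give $\PP(A(r,R))\ge c\,c_0^2\,\pi(r,2R)\ge c_2\sqrt{r/R}$, which is (i).

Now suppose that $A(r,R)$ occurs. The path in (c) meets both circuits, and every vertex counted in $X$ is joined to the circuit in $\Ann(R,2R)$. So a single connected open subgraph $K$ of $B(2R)$ contains both circuits and at least $c_1s(R)$ vertices. Since $K$ is connected and contains a circuit, its number of edges $|K|$ is also at least $c_1s(R)$.

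Let $t$ be the first time at which $G_t$ contains a vertex of $K$. Before that time the invasion lies strictly inside the circuit in $\Ann(r,2r)$. Hence $t<\infty$ and $G_t\subset B(2r)$. Moreover, $G_t$ contains no edge of $K$, since an edge is invaded only after one of its endpoints. For $0\le i<|K|$, the graph $G_{t+i}$ therefore contains a vertex of $K$ but not all the edges of $K$. As $K$ is connected, one of its edges lies in $\Delta G_{t+i}$, and so step $t+i+1$ is open. This proves (ii).
\end{proof}

\subsection{Lower bound}\label{sec:lower}

Here we show that $\liminf_n a_n(p_c)>0$. We use a closed dual circuit to force a closed step after the run of Lemma~\ref{lem:run}, but no later than time $n$.

Let $\delta>0$ be a small constant, fixed below. For large $n$, let $R$ be the largest integer with $s(R)\le\delta n$, so that $s(R)>\delta n/4$. Let $D$ be the event that $\Ann(2R,4R)$ contains a closed dual circuit around the origin. It is independent of $A(R,R)$, so Markov's inequality and \eqref{eq:Jarai} give
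\[
\PP\big(A(R,R)\cap D\cap\{S_{4R}\le n\}\big)\ge c_0c_2-\frac{Cs(4R)}{n}\ge c_0c_2-C\delta .
\]
Fix $\delta$ so that the right side is at least $c_0c_2/2$.

On this event, let $j$ be the first step at which the invasion takes an edge crossing the dual circuit. This step is closed. Since $G_j\subset B(4R)$, we have $j\le S_{4R}\le n$ by \eqref{eq:time}. The time $t$ from Lemma~\ref{lem:run} satisfies $G_t\subset B(2R)$, so $j>t$. All steps in $(t,t+c_1s(R)]$ are open, and hence
\[
T_n\ge j>c_1s(R)>c_1\delta n/4 .
\]
Thus $\EE T_n\ge c_0c_1c_2\delta n/8$ for all large $n$, and Lemma~\ref{lem:last} gives $\liminf_n a_n(p_c)>0$.

\subsection{Upper bound}\label{sec:upper}

Finally, we show that $\limsup_n a_n(p_c)<1$. This time we arrange for the run of open steps to begin by time $n/2$ and to last at least $n$ steps.

Let $R$ be the smallest integer with $c_1s(R)\ge n$. Then $R\to\infty$ with $n$, and $c_1s(R)<4n$ for large $n$. Let $\eta\in(0,1/2)$ be a small constant and put $r=\lceil\eta R\rceil$. For large $n$ we have $\eta\le r/R\le2\eta$, so \eqref{eq:Jarai} and \eqref{eq:ratio} give
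\[
\EE S_{2r}\le Cs(r)\le C\eta^{3/2}s(R)\le C\eta^{3/2}n .
\]
By Lemma~\ref{lem:run}(i) and Markov's inequality,
\[
\PP\big(A(r,R)\cap\{S_{2r}\le n/2\}\big)\ge c_2\,\eta^{1/2}-C\eta^{3/2}.
\]
The constant $C$ does not depend on $\eta$, so we can fix $\eta$ for which the right side is at least $c_2\eta^{1/2}/2$. The gap between the two exponents is the reason that no decoupling of the two events is needed.

On this event, the time $t$ from Lemma~\ref{lem:run} satisfies $t\le S_{2r}\le n/2$ by \eqref{eq:time}, and every step in $(t,t+n]$ is open. Hence $T_n\le n/2$. It follows that $\EE(n-T_n)\ge c_2\eta^{1/2}n/4$ for all large $n$, and Lemma~\ref{lem:last} gives $\limsup_n a_n(p_c)<1$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{BGP} T.~Bai, C.~Gu and Y.~Peres, \emph{The minimal spanning forest is disconnected in high dimensions}, arXiv:2612.09960 (2026).

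\bibitem{BK} J.~van den Berg and H.~Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

\bibitem{BD} B.~Bock and M.~Damron, \emph{The acceptance profile of invasion percolation at $p_c$ in two dimensions}, arXiv:1904.08893 (2019).

\bibitem{CKLW} R.~Chandler, J.~Koplik, K.~Lerman and J.~F.~Willemsen, \emph{Capillary displacement and percolation in porous media}, J. Fluid Mech. \textbf{119} (1982), 249--267.

\bibitem{CCN} J.~T.~Chayes, L.~Chayes and C.~M.~Newman, \emph{The stochastic geometry of invasion percolation}, Comm. Math. Phys. \textbf{101} (1985), 383--407.

\bibitem{Grimmett} G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, Berlin, 1999.

\bibitem{Jarai} A.~A.~J\'arai, \emph{Invasion percolation and the incipient infinite cluster in 2D}, Comm. Math. Phys. \textbf{236} (2003), 311--334.

\bibitem{Kesten} H.~Kesten, \emph{The incipient infinite cluster in two-dimensional percolation}, Probab. Theory Related Fields \textbf{73} (1986), 369--394.

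\bibitem{LB} R.~Lenormand and S.~Bories, \emph{Description d'un m\'ecanisme de connexion de liaison destin\'e \`a l'\'etude du drainage avec pi\'egeage en milieu poreux}, C. R. Acad. Sci. Paris S\'er. B \textbf{291} (1980), 279--282.

\bibitem{Nolin} P.~Nolin, \emph{Near-critical percolation in two dimensions}, Electron. J. Probab. \textbf{13} (2008), 1562--1623.

\bibitem{PMB} M.~Paczuski, S.~Maslov and P.~Bak, \emph{Avalanche dynamics in evolution, growth, and depinning models}, Phys. Rev. E \textbf{53} (1996), 414--443.

\bibitem{WW} D.~Wilkinson and J.~F.~Willemsen, \emph{Invasion percolation: a new form of percolation theory}, J. Phys. A \textbf{16} (1983), 3365--3376.

\end{thebibliography}

\end{document}
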